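\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GM}{GM}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\begin{abstract}
We determine how many general Gaussians can be identified from the sixth moments of their mixture, in every dimension $n\ge 171$. The Gaussian moment variety of degree $6$ is $m$-identifiable if and only if $m$ is smaller than the parameter count $M=(n+1)(n+2)(n+4)(n+5)/360$. For $m=M$, a general sextic has at least $4^m$ complex decompositions. Without any assumption on $n$, identifiability holds for $m\le M-40$. The previous bound was $M-\Theta(n^2)$. The exact threshold is also obtained in every higher degree, in an explicit range of dimensions.
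\end{abstract}

\title[The exact threshold for Gaussian mixture identifiability]{The exact threshold for Gaussian mixture\\ identifiability from degree 6 moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The method of moments estimates a Gaussian mixture by solving polynomial equations. The unknowns are the means and covariances of the components, and each moment provides one equation. For the method to be meaningful, the solution has to be unique.

Counting gives a necessary condition. A Gaussian on $\R^n$ has $D$ parameters and $N$ moments of degree $d$, so these moments cannot determine more than $M$ components, where
\[
D=\frac{n(n+3)}{2},\qquad N=\binom{n+d-1}{d},\qquad M=\frac ND.
\]
The degree-$d$ moments of single Gaussians are dense in an affine cone $\GM_d(\C^n)\subseteq\C^N$, the \emph{Gaussian moment variety}. It is called \emph{$m$-identifiable} if a sum of $m$ general elements determines its summands up to order.

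\begin{question}\label{q:main}
Is $\GM_d(\C^n)$ $m$-identifiable precisely when $m<M$?
\end{question}

For $d=6$, Blomenhofer \cite{B} proved identifiability for $m\le(1-o(1))M$. Blomenhofer and Casarotti \cite{BC1} improved this to $m\le M-D-1$, which leaves about $n^2/2$ ranks undecided.

\subsection{Overview of contributions}
Our main result, Theorem~\ref{thm:six}, concerns degree $6$, where $M=(n+1)(n+2)(n+4)(n+5)/360$. It has two parts.
\begin{enumerate}
\item For $n\ge171$, the variety $\GM_6(\C^n)$ is $m$-identifiable \emph{if and only if} $m<M$. If $m=M$, then a general sextic has a finite number of decompositions, and this number is at least $4^m$.
\item For \emph{every} $n$, the variety $\GM_6(\C^n)$ is $m$-identifiable if $m\le M-40$.
\end{enumerate}
The case $m=M$ is called \emph{perfect}. It occurs whenever $n+3$ is divisible by none of $3$, $4$ and $5$, so for two fifths of all dimensions.

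Part (1) is a special case of Theorem~\ref{thm:main}, which answers Question~\ref{q:main} affirmatively whenever
\begin{equation}\label{eq:star}\tag{$*$}
n\ge5,\qquad d\ge 6,\qquad N\ge nD^2 .
\end{equation}
In this range all secant varieties have the expected dimension, and this remains true after an arbitrary set of up to $\frac12\binom{n+3}{4}$ moments is deleted (Theorem~\ref{thm:maxrank}). Corollary~\ref{cor:stat} treats real mixtures with unknown weights. The proofs use no computer calculations. Question~\ref{q:main} remains open for $d=6$ and $n\le170$, and we prove nothing for $d=5$.

\subsubsection{Techniques}
The bound of \cite{BC1} comes from a stationarity argument, which goes back to \AA dlandsvik \cite{A} and Nenashev \cite{N}. For a family of $D$-dimensional spaces, it loses about $D^2$ dimensions. To recover them, we degenerate the tangent space of $\GM_d(\C^n)$ to
\[
\ell^{d-2}R_2+\ell^{d-3}q\,R_1+\C\,\ell^{d-3}h^3 .
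\]
Here $R_k$ is the space of $k$-forms, $\ell$ and $h$ are linear, and $q$ is quadratic. The second and third summands each have a parameter of their own, so the three summands can be added one after the other. The loss in the first step is absorbed by the second summands, the loss in the second step by the third summands, and the third step loses nothing.

The same freedom in $q$ and $h$ controls the Hessian of a tangent hyperplane, which settles the largest rank below $M$. For the perfect case, we show that many branches of the moment map have a common limit along the Veronese variety.

\subsection{Related work}
Gaussian moment varieties, formed with all moments up to a given degree, were introduced and studied in \cite{AFS,ARS}. See \cite{LAR} for further identifiability results, \cite{BCMO} for centered mixtures, and \cite{GHK} for an algorithm at low rank. Blomenhofer \cite{B} conjectured identifiability for $m<M-1$ in all degrees $d\ge5$ (we read the denominator in his conjecture as $D$). He verified this by computer for $d=5,6$ and $n\le19$. In those dimensions his result is stronger than our bound $M-40$. The stationarity method was extended to joins and vector bundles in \cite{BC2}, and was recently applied to mixtures of independent component models in \cite{SUR}.

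Both \cite{B} and \cite{BC1} pass from secant dimensions to identifiability through a theorem of Massarenti and Mella \cite{MM}, which cannot apply when $m>M-1$. For sums of powers of linear forms, the remaining ranks were settled by Chiantini, Ottaviani and Vannieuwenhoven \cite{COV} and, in the perfect case, by Galuppi and Mella \cite{GM}. Theorem~\ref{thm:main} is a Gaussian counterpart of these two results.

Several ideas below come from elsewhere. The Hessian criterion is due to Chiantini and Ciliberto \cite{CC1,CC2}. Absorbing an error by general simple points is familiar from the Horace method \cite{AH2}, and the bound of \cite{BC1} was used to obtain exact secant dimensions of Segre--Veronese varieties in \cite{ABGO}. Growth estimates of Macaulay type, like our Lemma~\ref{lem:growth}, also drive recent work on Fr\"oberg's conjecture \cite{BDL}.

\section{Preliminaries}

\subsection*{Notation}
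We assume $n\ge5$ and $d\ge6$ unless stated otherwise. Let $R=\C[X_1,\dots,X_n]$ and $R'=\C[X_2,\dots,X_n]$. Their graded parts $R_k$ and $R'_k$ have dimensions $N_k$ and $N'_k$. We put $t=N_2$, so that $N=N_d$ and $D=t+n<N_3$. We also put
\[
u_0=\tfrac12N_4+2N_3 .
\]
The annihilator of $W\subseteq R_d$ in $R_d^*$ is $W^\perp$. ``General'' means in a suitable dense Zariski open set.

Let $B\subseteq\GL_n$ be the stabilizer of the flag $\langle X_1\rangle\subset\langle X_1,X_2\rangle\subset\cdots$. A $B$-stable subspace of $R_d$ is spanned by monomials, and its set of monomials is closed under replacing a variable by one of smaller index. By Borel's fixed point theorem, every nonempty closed $\GL_n$-stable subset of a Grassmannian $\Gr(u,R_d)$ contains a $B$-stable subspace.

\subsection{Gaussian moments}
As in \cite{B}, we encode a Gaussian by $x=(\ell,q)=(\mu^TX,X^T\Sigma X)$, and we allow arbitrary $x\in R_1\times R_2$. Let $e_k=e_k(x)$ be the degree-$k$ part of $\exp(\ell+q/2)$. Its coefficients are the moments of degree $k$, up to nonzero constants. By definition, $\GM_d(\C^n)$ is the closure of the image of $e_d$. The image of the differential of $e_d$ at $x$ is
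\[
T(x)=e_{d-1}R_1+e_{d-2}R_2 .
\]
We have $e_k=\ell^kE_k(q/\ell^2)$, where
\[
E_k(w)=\sum_{i=0}^{\lfloor k/2\rfloor}\frac{w^i}{2^i\,i!\,(k-2i)!},\qquad kE_k=E_{k-1}+wE_{k-2},\qquad E_k'=\tfrac12E_{k-2}.
\]
Since $E_k(0)\neq0$ and $E_0=1$, the recurrence shows that $E_k,E_{k-1},E_{k-2}$ are pairwise coprime. In particular, $E_k$ has simple roots. If $\ell\neq0$ does not divide $q$, then $e_{d-1}$ and $e_{d-2}$ are coprime, so $\dim T(x)=D$. Hence $\GM_d(\C^n)$ has dimension $D$. It spans $R_d$, as it contains all $d$-th powers.

\begin{lemma}\label{lem:fibre}
If $(\ell,q)$ is general and $e_d(\ell',q')=e_d(\ell,q)$, then $(\ell',q')=(\zeta\ell,\zeta^2q)$ with $\zeta^d=1$.
\end{lemma}

\begin{proof}
Write $d=2k+\delta$ with $\delta\in\{0,1\}$. Up to a constant, $e_d=\ell^\delta\prod(q-\kappa\ell^2)$, where $\kappa$ runs over the $k\ge3$ roots of $E_d$. The quadratic factors are irreducible, so unique factorization gives $\langle q',\ell'^2\rangle=\langle q,\ell^2\rangle$. The only squares in this pencil are the multiples of $\ell^2$. Thus $\ell'=\zeta\ell$ and $q'=\zeta^2(\beta q+\gamma\ell^2)$, where $w\mapsto\beta w+\gamma$ permutes the roots of $E_d$.

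Now $E_d(2w)$ is proportional to $\sum_j\binom kjc_jw^{k-j}$ with $c_j=j!/(2j+\delta)!$. In the variable $v=w+c_1$, this polynomial is
\[
v^k+\tbinom k2(c_2-c_1^2)\,v^{k-2}+\tbinom k3(c_3-3c_1c_2+2c_1^3)\,v^{k-3}+\cdots .
\]
The two brackets equal $-\frac16,\frac2{15}$ for $\delta=0$, and $-\frac1{90},\frac2{945}$ for $\delta=1$. Our affine map fixes the centroid of the roots, so it acts as $v\mapsto\beta v$, and $\beta^2=\beta^3=1$. It is therefore the identity, and $\zeta^d=1$ follows.
\end{proof}

For $\ell,h\in R_1$ and $p,q\in R_2$, define
\begin{align*}
L(\ell)&=\ell^{d-2}R_2, & L^+(\ell)&=\ell^{d-3}R_3,\\
S(\ell,q)&=L(\ell)+\ell^{d-3}qR_1, & T_0(\ell,p)&=\ell^{d-1}R_1+\ell^{d-4}pR_2,\\
T_1(\ell,q,h)&=S(\ell,q)+\C\,\ell^{d-3}h^3 .
\end{align*}
Then $L\subseteq S\subseteq T_1\subseteq L^+$. For general arguments, $\dim L=t$, $\dim S=D-1$ and $\dim T_0=\dim T_1=D$.

\begin{lemma}\label{lem:limit}
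In $\Gr(D,R_d)$, a general $T_0(\ell,p)$ is a limit of spaces $T(x)$, and a general $T_1(\ell,q,h)$ is a limit of spaces $T_0(\ell,p)$.
\end{lemma}

\begin{proof}
Let $\kappa$ be a root of $E_{d-2}$ and $x=(\ell,\kappa\ell^2+\varepsilon p)$. As $\varepsilon\to0$, the forms $e_{d-1}(x)$ and $e_{d-2}(x)/\varepsilon$ tend to nonzero multiples of $\ell^{d-1}$ and $\ell^{d-4}p$. This proves the first claim.

For the second, put $p_\varepsilon=\ell^2+\varepsilon\ell h+\varepsilon^2(q+h^2)$ and $c_\varepsilon=\ell q-\varepsilon h(q+h^2)$. Then
\begin{align*}
(\ell-\varepsilon h)\,p_\varepsilon-\ell^3&=\varepsilon^2c_\varepsilon,\\
q\,p_\varepsilon-\ell\,c_\varepsilon&=\varepsilon\bigl(\ell h^3+2\ell qh+\varepsilon q(q+h^2)\bigr).
\end{align*}
So the degree-$4$ part of the ideal $(\ell^3,p_\varepsilon)$ has a limit that contains $\ell^2R_2$, $\ell qR_1$ and $\ell h^3$. Multiply by $\ell^{d-4}$ and compare dimensions.
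\end{proof}

\subsection{Identifiability in geometry}
The secant variety $\sigma_m$ is the closure of the set of sums of $m$ elements of $\GM_d(\C^n)$. By Terracini's lemma, its tangent space at a general point $\sum e_d(x_i)$ is $\sum T(x_i)$. If this sum is direct, then a general element of $\sigma_m$ has finitely many decompositions. All of them are then general, because tuples from a proper subvariety have sums in a set of dimension less than $mD$.

\begin{theorem}[{Massarenti--Mella \cite[Theorem 1.5]{MM}}]\label{thm:MM}
Let $V\subseteq\C^N$ be an irreducible affine cone that spans $\C^N$. Suppose that the Gauss map of $\mathbb P(V)$ is generically finite, and that the sum of $m+1$ general tangent spaces of $V$ is direct. Then $V$ is $m$-identifiable.
\end{theorem}

For the last rank we need a finer criterion. If $F\in T(x)^\perp$, then $x$ is a critical point of the polynomial $F\circ e_d$. After rescaling the quadratic coordinates, its Hessian at $x$ is the bilinear form on $R_1\oplus R_2$ given on homogeneous elements by
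\[
Q_F(v,v')=F\bigl(vv'\,e_{d-\deg(vv')}(x)\bigr).
\]
The whole curve $(\tau\ell,\tau^2q)$ consists of critical points, so $Q_F$ has rank at most $D-1$. We call $F$ \emph{nodal at $x$} if $F\in T(x)^\perp$ and the rank equals $D-1$. The following is a form of the criterion in \cite{CC1,CC2}.

\begin{lemma}\label{lem:criterion}
Let $mD<N$. Suppose that there are $x_1,\dots,x_m$ with $\dim\sum T(x_i)=mD$, and some $F\in(\sum T(x_i))^\perp$ that is nodal at $x_1$. Then $\GM_d(\C^n)$ is $m$-identifiable.
\end{lemma}

\begin{proof}
The tuples $(x_1,\dots,x_m,F)$ with $\dim\sum T(x_i)=mD$ and $F\in(\sum T(x_i))^\perp$ form an irreducible variety of dimension $N$. By openness and symmetry, in a general tuple $F$ is nodal at every $x_i$. The critical locus of $F\circ e_d$ is then a curve near each $x_i$. So the projection to $F$ has general fibres of dimension $m$, and the dual cone of $\sigma_m$ has dimension $N-m$.

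By the biduality theorem, the fibre of the conormal variety of $\sigma_m$ over a general $F$ is a linear space of dimension $m$. It contains $\langle e_d(x_1),\dots,e_d(x_m)\rangle$, so it equals this span. Two decompositions of a general $f\in\sigma_m$ give the same space $T_f\sigma_m$, hence the same span. Since $m\le N-D$, the trisecant lemma \cite[Proposition 2.6]{CC1} says that this span meets $\GM_d(\C^n)$ only in the $m$ independent lines $\C e_d(x_i)$. Thus the two decompositions agree.
\end{proof}

\subsection{Nodal tangent hyperplanes}
We show that a nodal hyperplane exists, and that being nodal can be enforced by at most $u_0$ affine linear conditions.

\begin{prop}\label{prop:nodal}
There are a point $x$ with $\dim T(x)=D$, a functional $F_0\in T(x)^\perp$, and a space $T(x)\subseteq Z\subseteq R_d$ of dimension at most $u_0$, such that every $F$ that agrees with $F_0$ on $Z$ is nodal at $x$. In particular, the Gauss map of $\mathbb P(\GM_d(\C^n))$ is generically finite.
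\end{prop}

\begin{proof}
Let $Y=X_n$, $P=\langle X_1,\dots,X_{n-1}\rangle$ and $\rho=\sum_{a=1}^{n-1}X_aX_{n-a}$. Take $x=(Y,q)$ with $q=\kappa Y^2+\rho$ and general $\kappa\in\C$. The orthogonal group $O\subseteq\GL(P)$ of $\rho$ fixes $x$.

Setting $Y=1$ and $w=\kappa+\rho$ identifies the $O$-invariants in $R_d$ with the polynomials in $w$ of degree at most $d/2$. The invariants in $T(x)$ become
\[
J=\langle E_{d-1},E_{d-2},wE_{d-2}\rangle=\langle wE_{d-3},E_{d-2},wE_{d-2}\rangle .
\]
We have $E_{d-3}\notin J$. Otherwise $E_{d-2}$, which has degree at least $2$, would divide $(1-cw)E_{d-3}$ for some $c$. Also $(w-\kappa)^2E_{d-4}\notin J$ for general $\kappa$. Otherwise $J=E_{d-4}\langle1,w,w^2\rangle$, and the nonconstant polynomial $E_{d-4}$ would divide $E_{d-2}$. Hence there is an $O$-invariant $F_0\in T(x)^\perp$ with
\[
F_0(Y^3e_{d-3})\ne0,\qquad F_0(\rho^2e_{d-4})\ne0 .
\]
Since $Yq\,e_{d-3}\in T(x)$ and $\kappa\neq0$, also $F_0(Y\rho\,e_{d-3})\neq0$.

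The isotypic components of $R_1\oplus R_2$ are $\langle Y,Y^2,\rho\rangle$, the space $P\oplus YP$, and the harmonic quadrics in $P$. They are mutually orthogonal for $Q_{F_0}$, and $Q_{F_0}$ vanishes on $R_1\times R_1$. On the first component the rank is at least $2$, because $Q_{F_0}(Y,Y^2)\ne0$. The second is nondegenerate, because the invariant pairing between $P$ and $YP$ is nonzero. On quartics in $P$, the invariant functional $g\mapsto F_0(ge_{d-4})$ is nonzero. In orthonormal coordinates it is therefore a multiple of integration over the real unit sphere, so the third component is nondegenerate too. Thus $F_0$ is nodal at $x$.

Give the variables integer weights with $\wt Y=0$ and $\wt X_a=-\wt X_{n-a}$, and otherwise generic. They define a one-parameter subgroup of $O$. So the $e_k(x)$ have weight zero, and $F_0$ vanishes on monomials of nonzero weight. Let $Z$ be spanned by $T(x)$ and the forms $g\,e_{d-\deg g}$, where $g$ is a monomial of degree $3$ or $4$ and of weight at most $0$. If $F=F_0$ on $Z$, then for monomials $v,v'$,
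\[
\lim_{\tau\to0}\tau^{\wt v+\wt v'}Q_F(v,v')=Q_{F_0}(v,v').
\]
Hence $Q_F$ has rank $D-1$.

It remains to count. A monomial of weight zero and degree at most $4$ is a product of factors $Y$, $X_aX_{n-a}$ and, for even $n$, $X_{n/2}$. At most $n+1$ such monomials have degree $1$ or $2$, so at most $\binom{n+2}2\le N_3$ have degree $3$ or $4$. Positive and negative weights occur equally often. Therefore $\dim Z\le D+\frac12(N_4+2N_3)\le u_0$.
\end{proof}

\subsection{Nenashev's theorem and stationarity}
We use the following special case of Nenashev's theorem, for $R$ and for $R'$.

\begin{theorem}[{Nenashev \cite[Theorem 1]{N}}]\label{thm:nenashev}
If $k\ge N_{a+b}/N_b+N_b$, then $\ell_1^aR_b+\dots+\ell_k^aR_b=R_{a+b}$ for general linear forms $\ell_i$.
\end{theorem}

The principle behind it, see \cite{A,N,BC1,BC2}, can be put as follows.

\begin{lemma}[Stationarity]\label{lem:stat}
Let $K_k(x;y_1,\dots,y_k)$ be subspaces of a fixed vector space that depend rationally on points of an irreducible variety, and symmetrically on the $y_i$. Assume that $K_k(x;y_1,\dots,y_k)\subseteq K_{k+1}(x;y_1,\dots,y_{k+1})$ for general arguments. If the two dimensions agree, then $K_k$ depends only on $x$.
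\end{lemma}

\begin{proof}
Both $K_k(x;y_1,\dots,y_k)$ and $K_k(x;y_2,\dots,y_{k+1})$ equal $K_{k+1}$. So $K_k$ does not depend on $y_1$, and by symmetry it depends on no $y_i$.
\end{proof}

For example, let $A(\ell)$ be a family of subspaces of $R_d$, and let $U\subseteq R_d$ be fixed. For general linear forms, put
\begin{equation}\label{eq:ak}
W_k=U+A(\ell_1)+\dots+A(\ell_k),\qquad a_k=\dim\bigl(W_k\cap A(\ell)\bigr).
\end{equation}
If $a_k=a_{k+1}$, then the span $\Omega$ of the spaces $W_k\cap A(\ell)$, over general $\ell$, does not depend on the $\ell_i$. We call it the \emph{apex}. It lies in every general $W_k$ and meets a general $A(\ell)$ in dimension $a_k$.

\section{Skewness of tangent spaces}

Throughout this section, $U\subseteq R_d$ is an \emph{arbitrary} subspace of dimension $u$. The forms $\ell_i,q_i,h_i$ are general and are chosen after $U$. We write $x_i=(\ell_i,q_i)$, $L_i=L(\ell_i)$, $L_i^+=L^+(\ell_i)$, $S_i=S(x_i)$ and $y_i=\ell_i^{d-3}h_i^3$.

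\subsection{The three summands}

\begin{lemma}\label{lem:growth}
Let $\Omega\subseteq R_d$ be a subspace.
\begin{enumerate}
\item If $\Omega\cap L^+(\ell)\neq0$ for general $\ell$, then $\dim\Omega\ge N_{d-3}$.
\item If $\dim(\Omega\cap L(\ell))\ge a\ge1$ for general $\ell$, then
\[
\dim\Omega\ge N_{d-2}+\frac{a-1}{t-1}\,(N-N_{d-2}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Each hypothesis extends to all $\ell\ne0$ and defines a closed $\GL_n$-stable set of subspaces. So we may assume that $\Omega$ is $B$-stable, and take $\ell=X_n$. In (1), $\Omega$ contains a monomial $X_n^{d-3}g$, and hence $gR_{d-3}$.

In (2), the space $K=\{p\in R_2\mid X_n^{d-2}p\in\Omega\}$ is $B$-stable, has dimension at least $a$, and satisfies $KR_{d-2}\subseteq\Omega$. Write $K=\C X_1^2\oplus X_1K_1\oplus K_2$ with $K_i\subseteq R'_i$, and let $\alpha_i=\dim K_i/N_i'$. Stability gives $K_2\subseteq K_1K_1$, so $\alpha_2\le\alpha_1$.

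The proportion of monomials in a monomial subspace of $R'_k$ does not decrease under multiplication by $R'_1$. Indeed, multiplying a uniformly random monomial $X^\gamma\in R'_k$ by $X_i$ with probability $(\gamma_i+1)/(k+n-1)$ gives a uniformly random monomial of $R'_{k+1}$. Thus
\[
\dim\Omega\ge N_{d-2}+\alpha_1N'_{d-1}+\alpha_2N'_d .
\]
Now $N'_{d-1}+N'_d=N-N_{d-2}$ and $N'_{d-1}/N'_d=d/(n+d-2)\ge2/n=N'_1/N'_2$. Since $\alpha_1\ge\alpha_2$, we get
\[
\frac{\alpha_1N'_{d-1}+\alpha_2N'_d}{N'_{d-1}+N'_d}\ge\frac{\alpha_1N'_1+\alpha_2N'_2}{N'_1+N'_2}\ge\frac{a-1}{t-1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:L}
If $u+j\le N_{d-2}$ and $u+(j-1)t+\binom t2<N$, then $U+L_1+\dots+L_j$ is direct.
\end{lemma}

\begin{proof}
Use \eqref{eq:ak} with $A=L$. If the sum is not direct, then $a_{j-1}\ge1$. Let $i\ge j-1$ be minimal with $a_i=a_{i+1}$, put $a=a_i$, and let $\Omega$ be the apex.

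For $k<i$, the space $\Omega+W_k$ lies in the space $W_i$ formed from $\ell_1,\dots,\ell_k$ and $i-k$ new general forms. So it meets $L_{k+1}$ in dimension at most $a$. It follows that $\dim W_i\ge\dim\Omega+i(t-a)$. On the other hand, $\dim W_i=u+\sum_{k<i}(t-a_k)$. As $1\le a_{j-1}<\dots<a_i=a$, we obtain
\[
\dim\Omega\le u+\sum_{k<i}(a-a_k)\le u+(j-1)a+\binom a2 .
\]
The right-hand side is convex in $a$. By hypothesis, it is smaller than the linear lower bound of Lemma~\ref{lem:growth}(2) at $a=1$ and at $a=t$. So it is smaller for all $1\le a\le t$, a contradiction.
\end{proof}

For the second summand, we follow only the linear form that multiplies $q$ in a relation. Stationarity is then reached within $n-2$ steps, rather than $D$.

\begin{lemma}\label{lem:S}
Suppose that $U+L_1+\dots+L_j$ is direct, but $U+S_1+\dots+S_j$ is not. Then there are an integer $k$ with $j\le k\le j+n-2$, and a rational family of subspaces $\C\ell\subsetneq H(\ell,q)\subseteq R_1$, such that
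\[
\sum_{i=1}^k\ell_i^{d-3}H(x_i)R_2\subseteq U+S_1+\dots+S_k .
\]
The family is equivariant under the stabilizer of $U$ in $\GL_n$.
\end{lemma}

\begin{proof}
For $k\ge1$, let $W_k^-=U+L_1+S_2+\dots+S_k$ and
\[
H_k(x_1;x_2,\dots,x_k)=\{h\in R_1\mid\ell_1^{d-3}q_1h\in W_k^-\}.
\]
These spaces contain $\ell_1$ and increase with $k$. A nontrivial relation in $U+S_1+\dots+S_j$ has a component in some $S_i\setminus L_i$. By symmetry, $\dim H_j\ge2$. Hence $\dim H_k=\dim H_{k+1}$ for some $j\le k\le j+n-2$. By Lemma~\ref{lem:stat}, $H_k=H(x_1)$ depends only on $x_1$. Equivariance is clear from the definition.

Let $h\in H(x_1)$ and $p\in R_2$. Replace $q_1$ by $q_1+\tau p$, which does not change $W_k^-$. The dimension of $H_k$ is constant for small $\tau$. So there is a holomorphic $h(\tau)$ with $h(0)=h$ and $\ell_1^{d-3}(q_1+\tau p)h(\tau)\in W_k^-$. Differentiating at $\tau=0$ gives
\[
\ell_1^{d-3}ph\in W_k^-+\ell_1^{d-3}q_1R_1=U+S_1+\dots+S_k .
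\]
The same holds at the other points by symmetry.
\end{proof}

\begin{lemma}\label{lem:T}
Suppose that $U+S_1+\dots+S_j$ is direct. Then $U+\sum_{i\le j}T_1(\ell_i,q_i,h_i)$ is direct, or it contains $L_1^++\dots+L_j^+$.
\end{lemma}

\begin{proof}
If the sum is not direct, then some $y_i$ lies in the span of $U$, all the $S_k$, and the $y_k$ with $k\ne i$. By symmetry, this holds for every $i$. That span does not depend on $h_i$, and general cubes span $R_3$. So it contains $L_i^+$.
\end{proof}

\subsection{Secant dimensions and generic ranks}
Put $k_0=M-D/3-1$. The next lemma collects the inequalities that we need.

\begin{lemma}\label{lem:num}
For $d=6$, condition \eqref{eq:star} is equivalent to $n\ge171$. In all degrees, it implies:
\begin{align*}
&\textup{(a)}\ \ u_0\le D^2/3, &&\textup{(b)}\ \ u_0+M+1\le N_{d-2},\\
&\textup{(c)}\ \ u_0+Mt+\tbinom t2<N, &&\textup{(d)}\ \ k_0\ge N/N_3+N_3,\\
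&\textup{(e)}\ \ k_0\ge N'_d/N'_2+N'_2, &&\textup{(f)}\ \ k_0(n^2-D)>u_0+\tbinom{n^2}2 .
\end{align*}
\end{lemma}

\begin{proof}
For $d=6$, the inequality $N\ge nD^2$ reads $n^2(n^2-168n-491)+78n+40\ge0$. It fails for $5\le n\le170$ and holds for $n\ge171$. Now assume \eqref{eq:star}, so that $M\ge nD$.

(a) is equivalent to $3n^3+2n^2-23n-38\ge0$.

(b) We have $u_0/N_4=\frac12+\frac8{n+3}$. This gives $u_0\le\frac56N_{d-2}$: for $d=6$ because $n\ge171$, and for $d\ge7$ because $N_5\ge\frac95N_4$. Moreover $N_{d-2}\ge60$ and
\begin{equation}\label{eq:M}
\frac M{N_{d-2}}=\frac{(n+d-1)(n+d-2)}{d(d-1)D}\le\frac{(n+4)(n+5)}{15n(n+3)}\le\frac3{20}.
\end{equation}

(c) follows from (a) and $N-Mt=Mn\ge n^2D\ge D^2$.

(d) We have $N/N_3\le\frac47M$, $N_3\le\frac7{20}M$ and $D/3+1\le\frac{23}{300}M$. The three fractions sum to less than $1$.

(e) We have $N'_d/N'_2=M\frac{n+3}{n+d-1}\le M-\frac{2nD}{n+5}$. The remaining inequality $\frac{2nD}{n+5}\ge\binom n2+\frac D3+1$ is equivalent to $n^3-n^2-3n-15\ge0$.

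(f) Use $k_0\ge nD-D/3-1$. For $n=5$ and $n=6$, the left side is at least $461$ and $1368$, and the right side is $405$ and $805$. For $n\ge7$, the left side is at least $6D\cdot\frac25D$, and the right side is at most $\frac13D^2+2D^2$.
\end{proof}

\begin{prop}\label{prop:skew}
Assume \eqref{eq:star} and $u\le u_0$.
\begin{enumerate}
\item If $j\le M+1$, then $U+L_1+\dots+L_j$ is direct.
\item If $j\ge k_0$, then $L_1^++\dots+L_j^+=R_d$.
\item If $k_0\le j\le M+1$ and $u+(j+n-2)(D-1)<N$, then $U+S_1+\dots+S_j$ is direct.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from Lemma~\ref{lem:L} with (b) and (c). Part (2) follows from Theorem~\ref{thm:nenashev} with (d).

Suppose that (3) fails. The spaces $U$ for which it fails form a closed $\GL_n$-stable subset of $\Gr(u,R_d)$, so we may take $U$ to be $B$-stable. Let $k$ and $H$ be as in Lemma~\ref{lem:S}, and let $b=\dim H\ge2$.

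Let $\mathcal Y\subseteq\mathbb P(R_1)\times\Gr(b,R_1)$ be the closure of the set of pairs $([\ell],H(\ell,q))$. It is irreducible and $B$-stable, and it maps onto $\mathbb P(R_1)$. Apply Borel's fixed point theorem to the fibre over $[X_n]$ and the stabilizer of $[X_n]$ in $B$. It shows that this fibre contains $\langle X_n,X_1,\dots,X_{b-1}\rangle$. Translating by $B$, the fibre over a general $[\ell]$ contains $\langle\ell,X_1,\dots,X_{b-1}\rangle$. Put
\[
G(\ell)=\ell^{d-3}(\ell R_2+X_1R_2),
\]
a space of dimension $n^2$. Semicontinuity on $\mathcal Y^k$ gives
\begin{equation}\label{eq:G}
\dim\sum_{i=1}^kG(\ell_i)\le\dim\sum_{i=1}^k\ell_i^{d-3}H(x_i)R_2\le u+k(D-1)<N .
\end{equation}

We now use \eqref{eq:ak} for the family $G$, with the zero space in place of $U$. Suppose that $a_i=a_{i+1}\ge2$ for some $i<k$. The apex is invariant under the stabilizer of the line $\C X_1$ in $\GL_n$, so it equals $X_1^sR_{d-s}$ for some $s$. Since $G(\ell)\cap X_1^3R_{d-3}=\C\,\ell^{d-3}X_1^3$, we have $s\le2$. Thus $W_k\supseteq X_1^2R_{d-2}$. By Theorem~\ref{thm:nenashev} and (e), the spaces $X_1\ell_r^{d-3}R_2$ with $r\le k$ span $X_1R_{d-1}$ modulo $X_1^2$, and the spaces $\ell_r^{d-2}R_2$ span $R_d$ modulo $X_1$. So $W_k=R_d$, contrary to \eqref{eq:G}.

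Hence each of the values $2,\dots,n^2$ occurs at most once among $a_0,\dots,a_{k-1}$. By (f),
\[
\dim W_k=\sum_{i<k}(n^2-a_i)\ge k(n^2-1)-\binom{n^2}2>u+k(D-1).
\]
This contradicts \eqref{eq:G} as well.
\end{proof}

\begin{theorem}\label{thm:maxrank}
Assume \eqref{eq:star}, and let $U\subseteq R_d$ be any subspace of dimension $u\le u_0$. For every $m$ and general $x_1,\dots,x_m$,
\[
\dim\bigl(U+T(x_1)+\dots+T(x_m)\bigr)=\min\{N,\,u+mD\}.
\]
The same holds with general spaces $T_0$ or $T_1$ in place of $T$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:limit} and semicontinuity, it suffices to treat $T_1$. We may assume that $m$ is $(N-u)/D$ rounded up or down. By (a), we then have $(n-1)D\le k_0\le m\le M+1$. Thus
\[
u+(m+n-2)(D-1)<N+D-m+(n-2)D\le N,
\]
and $U+S_1+\dots+S_m$ is direct by Proposition~\ref{prop:skew}(3). By Lemma~\ref{lem:T} and Proposition~\ref{prop:skew}(2), the sum of $U$ and the $m$ spaces $T_1$ is direct or equals $R_d$.
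\end{proof}

For $U=0$, this says that every $\sigma_m$ has the expected dimension and that the generic rank is $\lceil M\rceil$. Taking $U$ spanned by monomials corresponds to deleting moments. If any $u\le u_0$ moments are unobserved, the others determine a general uniform mixture up to finitely many choices exactly when $mD\le N-u$. For $d=6$, the bound $u_0$ is optimal up to a factor of $2$, since the entry $\Sigma_{12}$ enters only $N_4$ of the moments.

\section{Gaussian mixture moment identifiability}

\subsection{Ranks below the parameter count}

\begin{prop}\label{prop:sub}
If \eqref{eq:star} holds and $m<M$, then $\GM_d(\C^n)$ is $m$-identifiable.
\end{prop}

\begin{proof}
We verify the hypothesis of Lemma~\ref{lem:criterion}. It passes to smaller ranks, so we may assume $M-1\le m<M$. Let $x,F_0,Z$ be as in Proposition~\ref{prop:nodal}, and put $T=T(x)$. ``Nodal'' will mean nodal at $x$. This is a Zariski open condition on $T^\perp$. Choose general $\ell_i,q_i,h_i$ for $2\le i\le m$, and keep the notation $L_i,L_i^+,S_i,y_i$. We impose the three summands in turn and keep a nodal functional at each stage.

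\emph{Step 1: the spaces $L_i$.} Let $V=(T+\sum L_i)^\perp$. By Proposition~\ref{prop:skew}(1), the sum $Z+\sum L_i$ is direct. So some element of $V$ agrees with $F_0$ on $Z$, and nodal functionals are dense in $V$.

\emph{Step 2: the spaces $S_i$.} For $F\in V$, consider the linear maps
\[
\varphi_i(F)\colon R_2\to(R_1/\C\ell_i)^*,\qquad q\mapsto\bigl(h\mapsto F(\ell_i^{d-3}qh)\bigr).
\]
The functional $F$ vanishes on $S(\ell_i,q)$ if and only if $q\in\ker\varphi_i(F)$. We claim that $W'=T+\sum S_i$ is direct, and that all $\varphi_i(F)$ are surjective for general $F\in W'^\perp$. By symmetry, it is enough to consider $i=2$.

Choose a basis $\ell_2,z_1,\dots,z_{n-1}$ of $R_1$ in which $q_2\equiv\sum_{a<b}z_az_b$ modulo $\ell_2$. This is possible because both quadrics are nondegenerate modulo $\ell_2$. Since $D<N_{d-3}$, Lemma~\ref{lem:growth}(1) gives $T\cap L_2^+=0$. Define a functional $c$ on $T\oplus L_2^+$ as follows: it vanishes on $T$, and it sends $\ell_2^{d-3}g$ to the sum of the coefficients of $z_1^3,\dots,z_{n-1}^3$ in $g$. Then $c$ vanishes on $S_2$, and the matrix $\bigl(c(\ell_2^{d-3}z_a^2z_b)\bigr)_{a,b}$ is the identity. Put
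\[
U=T+S_2+\ell_2^{d-3}\langle z_a^2z_b\mid 1\le a,b\le n-1\rangle .
\]
Its dimension satisfies $u\le2D-1+(n-1)^2\le u_0$. Using $m\ge nD-1$ and $(n-1)^2+2\le2D$, we find
\[
u+(m+n-4)(D-1)\le mD-m+(n-2)(D-1)+(n-1)^2+1\le mD<N .
\]
Proposition~\ref{prop:skew}(3) with $j=m-2$ shows that $U+S_3+\dots+S_m$ is direct. So $W'$ is direct, and $c|_U$ extends to some $F\in W'^\perp$. For this $F$, the map $\varphi_2(F)$ is surjective. This proves the claim.

Fix $F\in W'^\perp$ with all $\varphi_i(F)$ surjective. The kernels of the $\varphi_i$ vary continuously near $F$. By Step 1, there are nodal $F'\in V$ arbitrarily close to $F$. So there are $q_i'\in\ker\varphi_i(F')$ arbitrarily close to $q_i$, and these are still general. After replacing $q_i$ by $q_i'$, the space $W'^\perp$ contains a nodal functional.

\emph{Step 3: the vectors $y_i$.} Let $W=W'+\langle y_2,\dots,y_m\rangle$. Its dimension is at most $mD<N$, whereas $\sum L_i^+=R_d$ by Proposition~\ref{prop:skew}(2). By symmetry, $W$ contains none of the $L_i^+$, and by Lemma~\ref{lem:T} we have $\dim W=mD$. It follows that $L_k^+$ has dimension at least $2$ modulo $W'+\langle y_2,\dots,y_{k-1}\rangle$.

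Let $V_k$ be the annihilator of the latter space, and suppose that it contains a nodal functional. For $k=2$ this is Step 2. As $h_k$ varies in any dense open set, the vector $y_k$ cuts out infinitely many different hyperplanes of $V_k$. The non-nodal functionals form a proper closed subset of $V_k$, which contains only finitely many hyperplanes. So $V_{k+1}$ contains a nodal functional for general $h_k$. By induction, so does $W^\perp$.

\emph{Step 4: back to Gaussians.} Consider the tuples $(A_2,\dots,A_m)\in\Gr(D,R_d)^{m-1}$ for which $T+\sum A_i$ is direct. The annihilators of these sums form a vector bundle, so containing a nodal functional is an open condition on the tuple. It holds for $A_i=T_1(\ell_i,q_i,h_i)$. By Lemma~\ref{lem:limit}, it holds for some tuple of tangent spaces $A_i=T(x_i)$. Now apply Lemma~\ref{lem:criterion} with $x_1=x$.
\end{proof}

\subsection{The perfect case}

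\begin{prop}\label{prop:perfect}
Assume \eqref{eq:star} and $mD=N$. A general $f\in R_d$ has finitely many decompositions into $m$ elements of $\GM_d(\C^n)$. Their number, up to order, is at least $(2\lfloor d/2\rfloor-2)^m$.
\end{prop}

\begin{proof}
Existence and finiteness follow from Theorem~\ref{thm:maxrank}. The same theorem provides general $\ell_i,\bar p_i$ with $\bigoplus_iT_0(\ell_i,\bar p_i)=R_d$.

Let $\kappa$ be one of the $r=\lfloor d/2\rfloor-1$ roots of $E_{d-2}$. Then $E_d'(\kappa)=0$, while $E_d(\kappa)$ and $E_d''(\kappa)=\frac14E_{d-4}(\kappa)$ are nonzero. Choose $\alpha,\beta$, depending on $\kappa$, with $\alpha^dE_d(\kappa)=1$ and $\alpha^d\beta^2E_d''(\kappa)=2$. For $x_\kappa(\ell,p)=(\alpha\ell,\alpha^2(\kappa\ell^2+\beta p))$, Taylor expansion gives
\[
e_d(x_\kappa(\ell,p))=\ell^d+\ell^{d-4}p^2+(\text{terms of degree at least $3$ in $p$}).
\]
Given roots $\kappa_1,\dots,\kappa_m$, define $\Psi_\varepsilon\colon(R_1\times R_2)^m\to R_d$ by
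\[
\Psi_\varepsilon(a_1,p_1,\dots,a_m,p_m)=\varepsilon^{-2}\sum_{i=1}^m\Bigl(e_d\bigl(x_{\kappa_i}(\ell_i+\varepsilon^2a_i,\varepsilon p_i)\bigr)-\ell_i^d\Bigr).
\]
This is a polynomial in $\varepsilon$, and
\[
\Psi_0=\sum_{i=1}^m\bigl(d\,\ell_i^{d-1}a_i+\ell_i^{d-4}p_i^2\bigr)
\]
does not depend on the chosen roots. It takes the same value $g_0$ at the $2^m$ points $a_i=0$, $p_i=\pm\bar p_i$. At each of them, its differential has image $\sum T_0(\ell_i,\bar p_i)=R_d$ and is therefore invertible.

By the implicit function theorem, for small $\varepsilon$ and all $g$ near $g_0$, the equation $\Psi_\varepsilon=g$ has a solution near each of these points, for each choice of roots. Fix a small $\varepsilon\neq0$. We obtain $(2r)^m$ tuples of Gaussian parameters whose moment forms sum to $f=\sum\ell_i^d+\varepsilon^2g$.

These tuples remain distinct modulo order and modulo the substitutions $(\ell,q)\mapsto(\zeta\ell,\zeta^2q)$. Indeed, the line spanned by the $i$-th mean is close to $\C\ell_i$, which fixes the order. The rational function $q/\ell^2$ is unchanged by the substitutions. For the $i$-th Gaussian it equals $\kappa_i+\varepsilon\beta p_i/(\ell_i+\varepsilon^2a_i)^2$ with $p_i$ close to $\pm\bar p_i$, which determines the root and the sign.

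The forms $f$ obtained in this way fill a Euclidean open set, so we may take $f$ general. Then all its summands are general, and by Lemma~\ref{lem:fibre} the $(2r)^m$ decompositions are different.
\end{proof}

\subsection{The threshold}

\begin{theorem}\label{thm:main}
Let $n\ge5$, $d\ge6$ and $N\ge nD^2$. Then $\GM_d(\C^n)$ is $m$-identifiable if and only if $mD<N$.
\end{theorem}

\begin{proof}
Combine Propositions~\ref{prop:sub} and~\ref{prop:perfect}. If $mD>N$, the summation map has fibres of positive dimension.
\end{proof}

\begin{theorem}\label{thm:six}
Let $n,m\ge1$ and $M=(n+1)(n+2)(n+4)(n+5)/360$.
\begin{enumerate}
\item If $n\ge171$, then $\GM_6(\C^n)$ is $m$-identifiable if and only if $m<M$. For $m=M$, a general sextic has at least $4^m$ decompositions.
\item For every $n$, the variety $\GM_6(\C^n)$ is $m$-identifiable if $m\le M-40$.
\end{enumerate}
\end{theorem}

\begin{proof}
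Part (1) follows from Lemma~\ref{lem:num}, Proposition~\ref{prop:perfect} and Theorem~\ref{thm:main}.

In (2) we may assume $n\ge9$, since $M\le39$ otherwise. Put $j=m+1\le M-39$. By Theorem~\ref{thm:MM}, Proposition~\ref{prop:nodal} and Lemma~\ref{lem:limit}, it suffices to show that a sum of $j$ general spaces $T_1$ is direct. We apply Lemmas~\ref{lem:L}--\ref{lem:T} with $U=0$.

First we show that
\begin{equation}\label{eq:quad}
\dim(L_1^++\dots+L_k^+)\ge\min\{N,kD\}\qquad\text{for all }k.
\end{equation}
By the Alexander--Hirschowitz theorem \cite{AH1}, for $n\ge6$ the space $R_4$ is spanned by $k_1=\lceil N_4/n\rceil$ general spaces $\ell_i^3R_1$. Hence $L_1^++\dots+L_{k_1}^+=R_6$. We have $k_1\le M$: for $n=9$ because $k_1=55$, and for $n\ge10$ because $M-N_4/n=(n+1)(n+2)(n^2-6n-25)/360>1$. The left side of \eqref{eq:quad} is concave in $k$, so \eqref{eq:quad} follows.

Next, for all positive integers $n$,
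\begin{align*}
M-\Bigl(\frac Nt-\frac{t-3}2\Bigr)&=\frac{-n^3+34n^2+7n-310}{180}\le31.5,\\
M-\Bigl(\frac N{D-1}-n+2\Bigr)&<n-2-\frac MD<n-2-\frac{(n+4)(n+5)}{180}\le38.5 .
\end{align*}
The maxima are attained at $n=23$ and at $n=85,86$, respectively. Since $j\le M-39$, these bounds give
\[
(j-1)t+\tbinom t2<N\qquad\text{and}\qquad(j+n-2)(D-1)<N .
\]
Also $j\le N_4$ by \eqref{eq:M}, which does not use \eqref{eq:star}. So $L_1+\dots+L_j$ is direct by Lemma~\ref{lem:L}.

Suppose that $S_1+\dots+S_j$ is not direct, and take $k$ and $H$ from Lemma~\ref{lem:S}. Now $H$ is $\GL_n$-equivariant. The stabilizer of a general $(\ell,q)$ is an orthogonal group that acts irreducibly on $R_1/\C\ell$, so $H=R_1$. Then $\dim\sum_{i\le k}L_i^+\le k(D-1)<N$, contrary to \eqref{eq:quad}.

Finally, if the sum of the $j$ spaces $T_1$ were not direct, Lemma~\ref{lem:T} would give $\dim\sum_{i\le j}L_i^+<jD\le N$. This contradicts \eqref{eq:quad} again.
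\end{proof}

We translate these results to real mixtures. Moments of even degree do not change when a mean is replaced by its negative, so the sign ambiguity below is unavoidable.

\begin{cor}\label{cor:stat}
Assume either \eqref{eq:star} and $m<M$, or $d=6$ and $m\le M-40$. Consider a mixture of $m$ Gaussians on $\R^n$ with positive weights and general means and covariances.
\begin{enumerate}
\item Let $k\in\{d-2,d-1\}$. Among mixtures of at most $m$ Gaussians, the moments of degrees $d$ and $k$ determine the weights, means and covariances up to order. If $d$ and $k$ are both even, each mean is determined up to sign.
\item Among uniformly weighted mixtures of $m$ Gaussians, the moments of degree $d$ suffice. If $d$ is even, each mean is determined up to sign.
\end{enumerate}
\end{cor}

\begin{proof}
Let the mixture have weights $\lambda_i$ and parameters $(\ell_i,q_i)$. Put $x_i=(\lambda_i^{1/d}\ell_i,\lambda_i^{2/d}q_i)$. These points are general, since real positive definite parameters are Zariski dense. The two moment forms are $\sum e_d(x_i)$ and $\sum\lambda_i^{1-k/d}e_k(x_i)$.

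Take a second mixture with the same moments of degree $d$, and define $\lambda_i'$ and $x_i'$ in the same way. By identifiability and Lemma~\ref{lem:fibre}, it has $m$ components. After reordering, $x_i'$ arises from $x_i$ by multiplying the mean by a real $d$-th root of unity $\zeta_i$. This proves (2).

The forms $e_k(x_i)$ are linearly independent, because $X_1^{d-k}e_k(x_i)\in T(x_i)$. So equality in degree $k$ gives $\lambda_i^{1-k/d}=\zeta_i^k(\lambda_i')^{1-k/d}$. Thus $\zeta_i^k=1$ and $\lambda_i'=\lambda_i$, which proves (1).
\end{proof}

\section{Conclusions}

\subsection{Outlook: Small dimensions and degree 5}
In degree $6$, Question~\ref{q:main} is now reduced to at most $40$ ranks in each dimension $n\le170$. The restriction on $n$ comes mainly from Lemma~\ref{lem:S}, which needs about $nD$ spare dimensions, while the third summands supply only $m$. In degree $5$, the first step already fails for all large $n$. There, Lemma~\ref{lem:L} needs about $n^4/8$ spare dimensions, and only about $n^4/60$ are available.

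\subsection{Outlook: Positivity and several degrees}
Proposition~\ref{prop:perfect} counts complex decompositions. It does not decide whether positive definiteness singles out one of them. Moreover, we do not claim that Corollary~\ref{cor:stat}(1) is sharp. With moments of degrees $4$ and $6$ together, counting parameters leaves room for a further $\Theta(n^2)$ components.

\end{document}
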